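\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddb}{\ii\partial\bar\partial}
\newcommand{\FF}{\mathscr F}
\newcommand{\LL}{\mathscr L}
\newcommand{\NN}{\mathscr N}
\newcommand{\PP}{\mathscr P}
\newcommand{\DD}{\mathscr D}
\newcommand{\OO}{\mathcal O}
\newcommand{\wL}{\omega_{L^2}}
\newcommand{\wS}{\omega_\Sigma}

\begin{document}

\title{An elementary K\"ahler quantization of vortex moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

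\begin{abstract}
Eriksson and Rom\~ao proved that every K\"ahler quantization of the moduli space of $d$ Abelian vortices on a compact Riemann surface $\Sigma$ is the $d$-th exterior power of a space of twisted holomorphic spinors on $\Sigma$. We give a short proof that starts from the vortex equations. The prequantum metric is written down directly on alternating multi-spinors, in terms of the Higgs field, and its curvature is read off from the Poincar\'e--Lelong formula. Determinants of cohomology and Quillen's metric are needed only to check afterwards that our bundles are those of Eriksson and Rom\~ao.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the geometric quantization of the moduli space $\mathcal M_d$ of vortices in a line bundle of degree $d\ge1$ over a compact connected Riemann surface $\Sigma$ of genus $g$. The vortex equations involve an area form $\wS$ and a real parameter $\tau$. We assume throughout that
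\[
k:=\frac{\tau}{4\pi}\int_\Sigma\wS\quad\text{is an integer greater than }d .
\]
A vortex $(\dd_A,\phi)$ is then determined up to gauge by the zeros $x_1,\dots,x_d$ of its Higgs field $\phi$, and $\mathcal M_d$ is the symmetric product $S^d\Sigma$, equipped with a K\"ahler form $\wL$.

Eriksson and Rom\~ao \cite{ER} found all the prequantum bundles of $(S^d\Sigma,\wL)$ and computed their spaces of holomorphic sections. Fix a square root $K^{1/2}$ of the canonical bundle $K$ of $\Sigma$, with the metric induced by $\wS$. Let $Q\to\Sigma$ be a Hermitian holomorphic line bundle of curvature $\frac\tau2\wS$, and put
\[
E:=Q\otimes K^{1/2},\qquad M:=Q\otimes K^{-1/2}.
\]
From a determinant of cohomology and a Deligne pairing they build a Hermitian line bundle $\LL_M\to S^d\Sigma$, recalled in \eqref{LM} below. They show that the $\LL_M$ are precisely the prequantum bundles \cite[Theorem~6.4]{ER}, and that $H^0(S^d\Sigma,\LL_M)\cong\bigwedge^dH^0(\Sigma,E)$ \cite[Theorem~7.1]{ER}. Quantized vortices are thus fermionic spinors.

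We take the fermions as our starting point. Let $\FF_E\to S^d\Sigma$ be the line bundle whose local sections are the alternating holomorphic sections $\psi(x_1,\dots,x_d)$ of $E^{\boxtimes d}\to\Sigma^d$. At a vortex with distinct zeros, set
\begin{equation}\label{metric}
\|\psi\|^2:=\frac{|\psi(x_1,\dots,x_d)|^2}{\prod_{j}|\dd_A\phi(x_j)|}\;e^{I},
\qquad
I:=\frac1{8\pi}\int_\Sigma\bigl(\tau+|\phi|^2\bigr)\log|\phi|^2\;\wS .
\end{equation}
The following statement contains both of the theorems just quoted.

\begin{theorem}\label{main}
With the notation above:
\begin{enumerate}
\item[(i)] Formula \eqref{metric} extends to a smooth Hermitian metric on $\FF_E$ of curvature $\wL$. Every prequantum bundle of $(S^d\Sigma,\wL)$ is obtained in this way from exactly one $Q$, up to isomorphism.
\item[(ii)] There is a canonical isomorphism $H^0(S^d\Sigma,\FF_E)\cong\bigwedge^dH^0(\Sigma,E)$. One has $h^0(\Sigma,E)\ge k$. If $k>g-1$, then equality holds and $h^0(S^d\Sigma,\FF_E)=\binom kd$.
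\item[(iii)] There is an isomorphism $\LL_M\cong\FF_E$, canonical up to one constant factor. This factor can be chosen to make it an isometry.
\end{enumerate}
\end{theorem}

The denominator in \eqref{metric} explains the result. Each of its factors is the length of a covector, which matches the squared length of a spinor. When vortices collide it vanishes like $\prod_{i<j}|z_i-z_j|^2$ in a local coordinate, which matches the squared modulus of an alternating function.

The proof in \cite{ER} uses the universal connection of an infinite-dimensional K\"ahler quotient, Perutz's formula for $\wL$, the curvature theorem for Quillen's metric, Deligne pairings and the Picard variety of the Jacobian. It then identifies the canonical bundle of $S^d\Sigma$ and applies Serre duality and an equivariant K\"unneth formula in degree $d$. One could avoid Quillen's metric by comparing the K\"ahler class of \cite{MN,Per} with $c_1(\FF_E)$ and invoking the $\partial\bar\partial$-lemma. That route needs the cohomology of $S^d\Sigma$ and the computation of both classes, and it gives no formula for the metric.

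Our proof of (i) and (ii) takes from vortex theory only the existence and uniqueness theorem that identifies $\mathcal M_d$ with $S^d\Sigma$. Its other tools are the implicit function theorem, the Stokes and Poincar\'e--Lelong formulas, and Riemann--Roch on $\Sigma$. In particular, Perutz's formula is proved and not quoted. The isomorphism in (iii) is a Vandermonde determinant. The isometry in (iii) is an assertion about Quillen's metric itself, and for this alone we quote its curvature theorem and argue as in \cite{ER}.

Several ingredients have a history. The fibre integration formula is due to Perutz \cite{Per}; see also \cite{Bap}. We derive it from the Chern connection of the family, as Biswas and Schumacher do in greater generality \cite{BS}, using the horizontal tangent vectors of Samols \cite{Sam}. The closest precedents for \eqref{metric} are the K\"ahler potential that Chen and Manton \cite{CM} obtained for vortices on the Euclidean and hyperbolic planes by regularizing an action, and Deligne's metric on his pairing \cite{Del}; see Remark~\ref{deligne}. The bundle $\FF_E$ and the computation of its sections are classical, both in algebraic geometry (see \cite[\S3]{She} and its references) and in the quantum Hall effect \cite[\S3.1]{Kle}. So is the correspondence between flat line bundles on $\Sigma$ and on $S^d\Sigma$. What we add is the direct link \eqref{metric} between these bundles and the vortex equations. Other work on the problem includes the genus zero case \cite{Rom}, Dey's use of determinant bundles \cite{Dey}, and the Euler characteristic computations of \cite{DG,Wal}. The separate results of \cite{ER} on metaplectic structures and projectively flat connections are not treated here.

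Section~\ref{sec:setup} fixes conventions, and Section~\ref{sec:univ} computes $\wL$ from the function $\log|\phi|^2$. Parts (i), (ii) and (iii) of Theorem~\ref{main} are proved in Sections~\ref{sec:quant}, \ref{sec:slater} and~\ref{sec:det}, respectively.

\section{Vortices and prequantum bundles}\label{sec:setup}

\subsection{Prequantum bundles}
We write a unitary connection locally as $\dd_A=\dd-\ii A$, with real curvature $F_A=\dd A$. A Hermitian holomorphic line bundle with local holomorphic frame $\xi$ then has Chern curvature $-\ddb\log|\xi|^2$. A \emph{prequantum bundle} of a compact K\"ahler manifold is a Hermitian holomorphic line bundle whose curvature is the K\"ahler form. Its holomorphic sections form the \emph{quantum Hilbert space}. Since $k$ is an integer, $(\Sigma,\frac\tau2\wS)$ has prequantum bundles $Q$: take a line bundle of degree $k$ and adjust its metric by solving a Poisson equation.

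\subsection{The moduli space and its metric}
A \emph{vortex} in a Hermitian line bundle $L\to\Sigma$ of degree $d$ is a unitary connection $\dd_A$ and a section $\phi$ with
\begin{equation}\label{vortex}
\bar\partial_A\phi=0,\qquad F_A=\tfrac12\bigl(\tau-|\phi|^2\bigr)\,\wS .
\end{equation}
Integrating the second equation gives
\begin{equation}\label{mass}
\int_\Sigma|\phi|^2\,\wS=4\pi(k-d).
\end{equation}

\begin{theorem}[\cite{Nog,Bra,Gar}]\label{exist}
If $k>d$, every effective divisor of degree $d$ on $\Sigma$ is the zero divisor of exactly one gauge equivalence class of vortices.
\end{theorem}

A tangent vector to $\mathcal M_d=S^d\Sigma$ is represented by the velocity $(\dot A,\dot\phi)$ of a path of vortices, chosen $L^2$-orthogonal to the gauge directions $(\dd\chi,\ii\chi\phi)$, $\chi\in C^\infty(\Sigma,\mathbb R)$. Its squared length in the \emph{$L^2$-metric} is
\begin{equation}\label{L2}
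\frac1{2\pi}\int_\Sigma\bigl(\dot A\wedge *\dot A+|\dot\phi|^2\,\wS\bigr),
\end{equation}
and $\wL$ is the $(1,1)$-form for which this metric is $\wL(\cdot,J\cdot)$.

\begin{remark}
The constant in \eqref{L2} is printed as $\frac1{4\pi}$ in \cite[\S2.3]{ER}. With our conventions, $\frac1{2\pi}$ is the value that gives the form quantized there: Proposition~\ref{fibre} below is the first displayed formula of \cite[\S6.2]{ER}.
\end{remark}

\subsection{Charts on the symmetric product}\label{charts}
Let $q:\Sigma^d\to S^d\Sigma$ be the quotient map. The holomorphic functions on an open set $V\subset S^d\Sigma$ are the symmetric holomorphic functions on $q^{-1}V$.

Given $D\in S^d\Sigma$, let $U$ be a disjoint union of small coordinate discs around its points. Translate the coordinates so that together they form one injective map $z:U\to\CC$. We call $(U,z)$ a \emph{chart}. Then $S^dU$ is a neighbourhood of $D$ with preimage $U^d$, and we write
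\[
z_j:=z(x_j),\qquad \Delta:=\prod_{i<j}(z_j-z_i),\qquad P(z):=\prod_j(z-z_j).
\]
Note that
\begin{equation}\label{disc}
\prod_jP'(z_j)=(-1)^{d(d-1)/2}\,\Delta^2 .
\end{equation}

\section{The universal bundle and the $L^2$-form}\label{sec:univ}

Let $\DD\subset S^d\Sigma\times\Sigma$ be the universal divisor, given in a chart by $P(z)=0$. Let $\PP:=\OO(\DD)$, with tautological section $\Phi$. We pull back forms and bundles from $\Sigma$ to $S^d\Sigma\times\Sigma$ without changing notation.

\subsection{The metric on the universal bundle}
For a vortex with divisor $D$, there is a unique holomorphic isomorphism $(L,\bar\partial_A)\cong\PP|_{\{D\}\times\Sigma}$ taking $\phi$ to $\Phi$. These isomorphisms give $\PP$ a Hermitian metric, with $|\Phi|=|\phi|$ on each slice.

\begin{lemma}\label{smooth}
This metric is smooth on $S^d\Sigma\times\Sigma$.
\end{lemma}

\begin{proof}
Write it as $e^v|\cdot|_0^2$, where $|\cdot|_0$ is a smooth metric on $\PP$ with curvature $F_0$. By Theorem~\ref{exist}, the restriction of $v$ to $\{D\}\times\Sigma$ is the unique solution of
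\[
F_0-\ddb v+\tfrac12\bigl(e^v|\Phi|_0^2-\tau\bigr)\wS=0
\]
on that slice. The coefficients depend smoothly on $D$. The linearization in $v$ is $\frac12(\dd^*\dd+|\phi|^2)$, which is positive and elliptic, hence invertible from $C^{r+2,1/2}(\Sigma)$ to $C^{r,1/2}(\Sigma)$ for all $r\ge0$. The implicit function theorem gives the claim.
\end{proof}

Let $\nabla$ be the Chern connection of $\PP$ and $F$ its curvature, and set
\[
u:=\log|\Phi|^2,\qquad \Omega:=\tau\,\wS-F .
\]
Away from $\DD$ we have $\nabla\Phi=\partial u\otimes\Phi$ and $F=-\ddb u$.

\subsection{Integration over the fibre}

\begin{proposition}[Perutz's formula]\label{fibre}
$\displaystyle \wL=\frac1{4\pi}\int_\Sigma F\wedge\Omega$.
\end{proposition}

\begin{proof}
Both sides are $(1,1)$-forms, so it suffices to compare them at the centre of an arbitrary holomorphic disc in $S^d\Sigma$, with coordinate $t$. Write $\wS=\ii\rho\,\dd z\wedge\dd\bar z$ locally. The derivatives $u_{z\bar z}$, $u_{t\bar z}$, $u_{t\bar t}$ are coefficients of $\ii F$, so they extend smoothly across $\DD$. So do $u_t\Phi=\nabla_{\partial/\partial t}\Phi$ and $e^uu_t=(e^u)_t$. We always mean these smooth extensions. The second vortex equation and its $t$-derivative read
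\begin{equation}\label{taubes}
2u_{z\bar z}=\rho\,(e^u-\tau),\qquad 2(u_{t\bar z})_z=\rho\,e^uu_t .
\end{equation}

Let $X=\partial/\partial(\operatorname{Re}t)$. Parallel transport along $X$ identifies the slices of $\PP$ over the real axis. This gives a path of vortices in one Hermitian line bundle, with velocity
\[
\dot\phi=\nabla_X\Phi=u_t\phi,\qquad
\dot A=F(X,\cdot)|_\Sigma=2\operatorname{Re}\bigl(-\ii u_{t\bar z}\,\dd\bar z\bigr).
\]
Real $1$-forms satisfy $a\wedge*b=2\operatorname{Re}(a_{\bar z}\overline{b_{\bar z}})\,\ii\,\dd z\wedge\dd\bar z$. By \eqref{taubes}, the $L^2$-product of $(\dot A,\dot\phi)$ with $(\dd\chi,\ii\chi\phi)$ is therefore proportional to
\[
\operatorname{Im}\int_\Sigma\bigl(2u_{t\bar z}\chi_z+\rho e^uu_t\chi\bigr)\,\ii\,\dd z\wedge\dd\bar z
=\operatorname{Im}\int_\Sigma2\ii\,\dd\bigl(\chi u_{t\bar z}\,\dd\bar z\bigr)=0 .
\]
So \eqref{L2} applies to this velocity, and at the centre of the disc
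\begin{equation}\label{ondisc}
\wL=\frac{\ii\,\dd t\wedge\dd\bar t}{4\pi}\int_\Sigma\bigl(2|u_{t\bar z}|^2+\rho e^u|u_t|^2\bigr)\,\ii\,\dd z\wedge\dd\bar z .
\end{equation}
On the other hand, by \eqref{taubes} the coefficient of $\ii\,\dd t\wedge\dd\bar t\wedge\ii\,\dd z\wedge\dd\bar z$ in $F\wedge\Omega$ is
\[
-\tau\rho\,u_{t\bar t}-2u_{t\bar t}u_{z\bar z}+2|u_{t\bar z}|^2=2|u_{t\bar z}|^2-\rho e^uu_{t\bar t}.
\]
This differs from the integrand of \eqref{ondisc} by $\rho\,(e^u)_{t\bar t}$. The difference integrates to zero, because $\int_\Sigma e^u\wS$ is constant by \eqref{mass}.
\end{proof}

\subsection{Localization at the zeros}
Pull $\PP$, $u$ and $\Omega$ back to $\Sigma^d\times\Sigma$. There the divisor of $\Phi$ is the sum of the images $\Gamma_j$ of the maps
\[
\iota_j:\Sigma^d\to\Sigma^d\times\Sigma,\qquad(x_1,\dots,x_d)\mapsto(x_1,\dots,x_d;x_j).
\]
In a chart, $\Phi/P$ is a holomorphic frame of $\PP$. Hence on $U^d\times U$
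\begin{equation}\label{w}
u=\log|P(z)|^2+w,\qquad F=-\ddb w,\qquad\text{with $w$ smooth.}
\end{equation}

\begin{corollary}\label{local}
The function $I$ of \eqref{metric} is smooth on $\Sigma^d$, and
\[
q^*\wL=\frac12\sum_j\iota_j^*\Omega-\ddb I .
\]
\end{corollary}

\begin{proof}
By \eqref{w} and a cutoff, $I$ is locally a smooth function plus a sum of integrals $\int_\CC f(z_1,\dots,z_d,z)\log|z-z_j|^2\,\ii\,\dd z\wedge\dd\bar z$, with $f$ smooth and compactly supported in $z$. The substitution $z\mapsto z+z_j$ shows that these are smooth.

The Poincar\'e--Lelong formula \cite[Ch.~3, \S2]{GH} for the section $\Phi$ is the equation of currents
\[
F=2\pi\sum_j[\Gamma_j]-\ddb u .
\]
Multiply by the smooth closed $(1,1)$-form $\Omega$ and integrate over $\Sigma$. By Proposition~\ref{fibre},
\[
4\pi\,q^*\wL=2\pi\sum_j\iota_j^*\Omega-\ddb\int_\Sigma u\,\Omega .
\]
On each slice $\Omega=\frac12(\tau+|\phi|^2)\wS$ by \eqref{vortex}, so the last integral is $4\pi I$.
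\end{proof}

\section{The prequantum bundles of $\mathcal M_d$}\label{sec:quant}

\subsection{The bundle of alternating sections}
Let $E^{\boxtimes d}\to\Sigma^d$ be the line bundle with fibres $E_{x_1}\otimes\dots\otimes E_{x_d}$. The symmetric group $\mathfrak S_d$ acts on it by permuting the factors.

\begin{definition}
For $V\subset S^d\Sigma$ open, $\FF_E(V)$ is the space of holomorphic sections $\psi$ of $E^{\boxtimes d}$ over $q^{-1}V$ with $\sigma^*\psi=\operatorname{sgn}(\sigma)\psi$ for all $\sigma\in\mathfrak S_d$.
\end{definition}

In a chart, an alternating holomorphic function vanishes on each hyperplane $z_i=z_j$, so it is $\Delta$ times a symmetric holomorphic function. Hence $\FF_E$ is a line bundle, with frame
\begin{equation}\label{frame}
\epsilon:=\Delta\cdot\bigl(\xi\otimes\sqrt{\dd z}\,\bigr)^{\boxtimes d}
\end{equation}
over $S^dU$, where $\xi$ is any holomorphic frame of $Q$ over $U$.

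\begin{proposition}\label{curv}
Formula \eqref{metric} extends to a smooth Hermitian metric on $\FF_E$, and its curvature is $\wL$.
\end{proposition}

\begin{proof}
Put $w_j:=w\circ\iota_j$. If the zeros are distinct, \eqref{w} gives
\[
|\dd_A\phi(x_j)|=e^{w_j/2}\,|P'(z_j)|\,|\dd z|_{x_j}.
\]
Now $|\sqrt{\dd z}|^2=|\dd z|$, and $\prod_j|P'(z_j)|=|\Delta|^2$ by \eqref{disc}. These factors cancel in \eqref{metric}, leaving
\[
\log\|\epsilon\|^2=I+\sum_j\Bigl(\log|\xi(x_j)|^2-\tfrac12w_j\Bigr).
\]
The right-hand side is smooth and symmetric on all of $U^d$. Since $Q$ has curvature $\frac\tau2\wS$, equation \eqref{w} and Corollary~\ref{local} give
\begin{equation}\label{upstairs}
-\ddb\log\|\epsilon\|^2=-\ddb I+\frac12\sum_j\iota_j^*(\tau\,\wS-F)=q^*\wL .
\end{equation}

It remains to descend from $U^d$ to $S^dU$. The form $\wL$ is smooth and closed by Proposition~\ref{fibre}, so after shrinking $U$ we can write $\wL=\ddb\kappa$ with $\kappa$ real and smooth on $S^dU$. By \eqref{upstairs}, the symmetric function $\log\|\epsilon\|^2+\kappa\circ q$ is pluriharmonic on $U^d$, a disjoint union of polydiscs. It is therefore the real part of a holomorphic function $H$. Averaging over $\mathfrak S_d$ makes $H$ symmetric, hence holomorphic on $S^dU$. So $\|\epsilon\|^2=e^{\operatorname{Re}H-\kappa}$ is smooth and positive on $S^dU$, and the curvature is $\wL$.
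\end{proof}

\begin{remark}\label{deligne}
Formula \eqref{metric} can be read as a square root of Deligne's explicit metric \cite{Del} on the pairing $\langle\PP,\PP^{-1}\otimes Q^2\rangle$, and the proof of Corollary~\ref{local} is the usual way of computing the curvature of such a metric. No property of the pairing has been used.
\end{remark}

\subsection{Classification}
The next proposition completes the proof of Theorem~\ref{main}(i).

\begin{proposition}
The map $Q\mapsto\FF_{Q\otimes K^{1/2}}$ is a bijection between the isomorphism classes of prequantum bundles of $(\Sigma,\frac\tau2\wS)$ and those of $(S^d\Sigma,\wL)$.
\end{proposition}

\begin{proof}
Fix one $Q$. The other choices are the bundles $Q\otimes N$ with $N$ a flat Hermitian line bundle. Fix $x_0\in\Sigma$ and define $\alpha:\Sigma\to S^d\Sigma$ by $\alpha(x)=x+(d-1)x_0$. By \eqref{frame} and \eqref{metric}, the Hermitian holomorphic bundle $\FF_{E\otimes N}\otimes\FF_E^{-1}$ is the one with fibres $N_{x_1}\otimes\dots\otimes N_{x_d}$. Therefore
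\begin{equation}\label{twist}
\alpha^*\bigl(\FF_{E\otimes N}\otimes\FF_E^{-1}\bigr)\cong N,
\end{equation}
which proves injectivity.

Let $\LL$ be any prequantum bundle of $(S^d\Sigma,\wL)$. Then $\NN:=\LL\otimes\FF_E^{-1}$ is flat. After replacing $Q$ by $Q\otimes\alpha^*\NN$, we may assume by \eqref{twist} that $\alpha^*\NN$ has trivial holonomy. The group $\pi_1(\Sigma^d)$ is generated by loops in the $d$ coordinate copies of $\Sigma$ through $(x_0,\dots,x_0)$, and $q$ restricts to $\alpha$ on each copy. So $q^*\NN$ has a parallel section of unit length, which is in particular holomorphic. A permutation takes it to a parallel section with the same value at $(x_0,\dots,x_0)$, so it is symmetric. It thus descends to a holomorphic section of $\NN$ of unit length, that is, to a holomorphic isometry $\FF_E\cong\LL$.
\end{proof}

\section{Wavesections as Slater determinants}\label{sec:slater}

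Since the prequantum bundles were defined by their sections, the quantum Hilbert spaces can now be read off.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By definition, $H^0(S^d\Sigma,\FF_E)$ is the alternating part of $H^0(\Sigma^d,E^{\boxtimes d})$. The latter space is $H^0(\Sigma,E)^{\otimes d}$. Indeed, expand a section in the variable $x_1$ in a basis of $H^0(\Sigma,E)$. The coefficients are holomorphic in $x_2,\dots,x_d$, because point evaluations span the dual of $H^0(\Sigma,E)$, and induction on $d$ applies. Taking alternating parts gives the isomorphism
\[
{\bigwedge}^{d}H^0(\Sigma,E)\longrightarrow H^0(S^d\Sigma,\FF_E),\qquad
s_1\wedge\dots\wedge s_d\longmapsto\det\bigl(s_i(x_j)\bigr).
\]
As $\deg E=k+g-1$, Riemann--Roch gives $h^0(E)=k+h^0(K\otimes E^{-1})\ge k$. The bundle $K\otimes E^{-1}$ has degree $g-1-k$, so it has no nonzero section if $k>g-1$.
\end{proof}

\begin{remark}
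The construction also expresses the inner product of the quantum Hilbert space in terms of the vortex fields. The state $s_1\wedge\dots\wedge s_d$ has squared norm
\[
\int_{S^d\Sigma}\frac{|\det(s_i(x_j))|^2}{\prod_j|\dd_A\phi(x_j)|}\;e^I\,\frac{\wL^d}{d!}.
\]
\end{remark}

\section{Relation to determinants of cohomology}\label{sec:det}

All the quantizations and their Hilbert spaces have now been found. It remains to match them with the bundles of \cite{ER}.

Let $\mathrm{pr}:S^d\Sigma\times\Sigma\to S^d\Sigma$ be the projection. For a coherent sheaf $\mathscr A$ on the product, flat over $S^d\Sigma$, the determinant of cohomology $\lambda(\mathscr A)$ is a line bundle on $S^d\Sigma$ with fibres $\det H^0\otimes(\det H^1)^{-1}$, the cohomology being taken on the slices. It is multiplicative in short exact sequences, and equals $\det\mathrm{pr}_*\mathscr A$ when $H^1$ vanishes on all slices \cite{KM}. The definition in \cite{ER} is
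\begin{equation}\label{LM}
\begin{aligned}
\LL_M&:=\lambda(\PP)^{-1}\otimes\langle\PP,M\rangle,\\
\langle\PP,M\rangle&:=\lambda(\PP\otimes M)\otimes\lambda(\PP)^{-1}\otimes\lambda(M)^{-1}\otimes\lambda(\OO),
\end{aligned}
\end{equation}
with Quillen's metric on every factor.

\subsection{The holomorphic bundles}
The bundle $\lambda(\OO)$ is constant, with fibre $\det H^1(\Sigma,\OO)^{-1}$. The choice of a basis of this line, which is also implicit in \cite{ER}, accounts for the constant factor in Theorem~\ref{main}(iii).

\begin{proposition}\label{compare}
There is a canonical isomorphism $\LL_M\otimes\lambda(\OO)\cong\FF_E$.
\end{proposition}

\begin{proof}
For a line bundle $N$ on $\Sigma$, let $R_N:=\mathrm{pr}_*\bigl(N(\DD)/N\bigr)$ be the bundle of principal parts along $\DD$. Multiplicativity gives $\lambda(\PP\otimes N)=\lambda(N)\otimes\det R_N$, so
\begin{equation}\label{parts}
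\LL_M\otimes\lambda(\OO)=\det R_M\otimes(\det R_\OO)^{-2}.
\end{equation}
Take a chart and a frame $n$ of $N$ over $U$. By Weierstrass division, the sections $z^mn/P(z)$ with $0\le m<d$ form a frame of $R_N$ over $S^dU$. Where the $x_j$ are distinct, taking residues identifies $q^*R_N$ with $\bigoplus_j(N\otimes K^{-1})_{x_j}$, independently of the chart. By \eqref{disc}, the wedge of our frame goes to
\[
\det\Bigl(\frac{z_j^m}{P'(z_j)}\Bigr)\cdot(n\otimes\dd z^{-1})^{\boxtimes d}
=(-1)^{d(d-1)/2}\,\Delta^{-1}\,(n\otimes\dd z^{-1})^{\boxtimes d}.
\]
Use $n=\xi\otimes\dd z^{-1/2}$ for $N=M$, and $n=1$ for $N=\OO$. The resulting frame of \eqref{parts} goes to the frame $\epsilon$ of \eqref{frame}, up to a sign depending only on $d$. In these frames the two line bundles therefore have the same transition functions where the $x_j$ are distinct, and by continuity everywhere.
\end{proof}

Together with Section~\ref{sec:slater}, this proves \cite[Theorem~7.1]{ER} in its original form.

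\subsection{The metrics}
For the last assertion of Theorem~\ref{main}(iii) we quote the curvature theorem for Quillen's metric \cite{Qui,BGS}. For a Hermitian holomorphic line bundle $\mathscr A$ on $S^d\Sigma\times\Sigma$ with curvature $F_{\mathscr A}$, it states that Quillen's metric on $\lambda(\mathscr A)$ is smooth, with curvature
\[
\frac1{4\pi}\int_\Sigma F_{\mathscr A}\wedge(F_{\mathscr A}-F_K),
\]
where $F_K$ is the curvature of $K$. Apply this to each factor of \eqref{LM}. Since $2F_M=\tau\,\wS-F_K$, the curvature of $\LL_M$ is
\[
\frac1{4\pi}\int_\Sigma F\wedge\bigl(-F+F_K+2F_M\bigr)=\frac1{4\pi}\int_\Sigma F\wedge\Omega=\wL .
\]
Under the isomorphism of Proposition~\ref{compare}, the logarithm of the ratio of Quillen's metric to \eqref{metric} is thus pluriharmonic on the compact connected manifold $S^d\Sigma$, hence constant. Rescaling the isomorphism makes it an isometry. This completes the proof of Theorem~\ref{main}.\qed

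\end{document}
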